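# Exact Sensitivity Analysis with Multiple Controls Is NP-Hard, Even for Matched Triples

Claude

*Autonomous unpublished manuscript*

**Abstract**

Could a hidden bias of a given size account for the finding of a matched observational study? Rosenbaum's sensitivity analysis answers by maximizing a p-value over an unmeasured confounder. The maximizer is explicit for matched pairs and for binary outcomes. With multiple controls and general outcomes, the known exact method searches exponentially many candidates, so practice relies on approximations. We show that no efficient exact method exists unless P = NP. Deciding whether the worst-case p-value exceeds 0.05 at $\Gamma=2$ is NP-complete for matched triples, even when the scores are integers no larger than the sample size, so that each candidate p-value is easy to compute. Under the strong exponential time hypothesis, the exponential rate of exhaustive search is optimal. Hardness holds with bounded set sizes for every rational $\Gamma>1$ and every rational level. When set sizes are unrestricted, neither the worst-case p-value nor the sensitivity value has a fully polynomial additive approximation scheme unless P = NP.

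*Keywords:* asymptotic separability, computational complexity, matching, observational study, sensitivity analysis

## 1 Introduction

### 1.1 Worst-Case P-Values in a Matched Study

Subjects who agree on measured covariates can still have different chances of being treated. The model of Rosenbaum (1987) lets their odds of treatment differ by a factor of up to $\Gamma$. Each configuration of the unmeasured confounder gives a p-value, and the investigator reports the largest. A finding is insensitive to bias of size $\Gamma$ if this worst-case p-value is at most the significance level.

For pairs, the worst case gives the higher odds to the subject with the higher outcome. The same rule works for binary outcomes, as in matched case-control studies (Rosenbaum, 1991). In both situations each matched set can be handled without reference to the others.

Once a matched set contains three different outcomes, its worst confounder depends on the confounders assigned to the other sets. Gastwirth, Krieger and Rosenbaum (2000) responded with the separable approximation, which is accurate in large samples under regularity conditions. It has remained unresolved whether an approximation is necessary, or whether a better algorithm could find the exact answer.

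### 1.2 One Matched Triple

Take one treated subject and two controls, with scores $0,2,3$ in some order, and let $\Gamma=2$. Two laws for the treated subject's score compete to be the worst case.

| Subjects given the higher odds | Score 0 | Score 2 | Score 3 | Mean |
|---|---|---|---|---|
| Highest score only | 1/4 | 1/4 | 1/2 | 2 |
| Two highest scores | 1/5 | 2/5 | 2/5 | 2 |

The first law is more likely to reach 3, and the second is more likely to reach 2. A study with $n$ such triples has $2^n$ candidate worst cases.

The two laws have the same mean, so the linear part of any function of the total score has the same expectation under all candidates. We will rescale these triples and surround them with sets whose worst case is explicit. The surrounding sets can be chosen so that the remaining, nonlinear part of the p-value evaluates any given Boolean formula with short clauses.

### 1.3 Prior Work and Our Contributions

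Rosenbaum (1988) treats matching with multiple controls. Rosenbaum and Krieger (1990) reduce the search to binary confounders ordered like the outcomes, which leaves exponentially many candidates when there are many sets. The methods of Gastwirth et al. (2000), Fogarty and Small (2016) and Rosenbaum (2018) avoid this search by working with normal approximations. Chiu and Kang (2025) give exact methods for contingency tables. Zhang, Small and Heng (2024) show that with continuous doses the maximizing confounder need not be binary. To our knowledge, no hardness result was available for the standard problem with a binary treatment and scores of moderate size.

The size of the scores matters. With exponentially large weights, even one tail probability of a weighted Bernoulli sum is #P-hard to evaluate (Kleinberg, Rabani and Tardos, 2000). That difficulty is unrelated to hidden bias, and it disappears for scores the size of ranks. We use only such scores, so all the hardness below comes from the search over confounders.

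We prove three things. First, the exact test is NP-hard for triples, whereas it takes polynomial time for pairs. Second, exhaustive search has the optimal exponential rate for triples under the strong exponential time hypothesis. Third, with unrestricted set sizes, even inverse-polynomial accuracy is NP-hard.

Section 2 fixes notation. Section 3 states the main results, and Section 4 applies them to familiar tests and to sensitivity values. The supplementary material at the end contains all proofs.

## 2 Notation, Setup and Review

### 2.1 Matched Sets and Sum Statistics

There are $N$ subjects in $I$ matched sets. Set $i$ has $J_i\ge2$ subjects, exactly one of whom is treated, and $Z_{ij}$ indicates treatment of its $j$th subject. Under Fisher's hypothesis of no effect, each subject has a fixed score $q_{ij}$. The test statistic is $T=\sum_{i,j}Z_{ij}q_{ij}$. A *study* consists of the scores and an observed assignment, whose value of $T$ is denoted by $t$.

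We take the scores to be integers in $\{0,\dots,N\}$. A set whose scores are all equal is *concordant* and has no effect on the test. Any study with polynomially bounded nonnegative integer scores can be put in this form by adding polynomially many concordant triples. We do so without further comment.

### 2.2 The Sensitivity Model and the Question of Interest

In Rosenbaum's model (Rosenbaum, 2002, Chapter 4), assignments in different sets are independent and
$$
\Pr\nolimits_u(Z_{ij}=1)=\frac{\Gamma^{u_{ij}}}{\sum_{l=1}^{J_i}\Gamma^{u_{il}}},\qquad 0\le u_{ij}\le1 .
$$
The worst-case p-value is
$$
\bar p(\Gamma)=\max_u\Pr\nolimits_u(T\ge t).
$$
The exact level-$\alpha$ test rejects when $\bar p(\Gamma)\le\alpha$. The *sensitivity problem* is to decide, for a given study, whether $\bar p(\Gamma)>\alpha$. Throughout, $\Gamma=g/h$ for fixed coprime integers $g>h\ge1$.

### 2.3 Candidate Confounders

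A *candidate* for a set that is not concordant takes $u_{ij}=\mathbf 1\{q_{ij}\ge s\}$, where $s$ is any score in the set other than the smallest. A concordant set has the single candidate $u_{ij}=0$. The following reduction is due to Rosenbaum and Krieger (1990); see also Gastwirth et al. (2000).

**Proposition 1.** *The maximum $\bar p(\Gamma)$ is attained by choosing a candidate in every set. The p-value of any such choice can be computed exactly in time polynomial in $N$.*

Hence the sensitivity problem is in NP. It is solvable in polynomial time if no set has more than two distinct scores. If $n$ sets have three distinct scores and the others have at most two, exhaustive search takes time $2^nN^{O(1)}$.

We call a set with two distinct scores a *coin*. A coin with $a$ subjects at a positive *top score* and $a'$ subjects at zero has only one candidate. Under that candidate it contributes its top score with probability
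$$
\frac{a\Gamma}{a\Gamma+a'}. \tag{1}
$$
Taking $a=h$ and $a'=g$ gives a *fair coin*. When $\Gamma=2$, a fair coin is a triple.

### 2.4 Satisfiability

The problem $d$-SAT asks whether a conjunction of clauses, each a disjunction of at most $d$ literals in $n$ Boolean variables, can be satisfied. It is NP-complete for $d=3$ (Cook, 1971). The strong exponential time hypothesis, SETH, asserts that for each $\delta\in(0,1)$ there is a $d$ for which $d$-SAT cannot be decided in time $O((2-\delta)^n)$ (Impagliazzo and Paturi, 2001).

## 3 The Complexity of Exact Sensitivity Analysis

### 3.1 Matched Sets That Encode a Formula

Fix $d$ and a $d$-SAT formula. We may assume that no clause is repeated and that no variable appears twice in a clause. By adding unused variables we may also assume $n\ge2gd$. For $x\in\{0,1\}^n$, put
$$
Q(x)=1-2\,\#\{\text{clauses violated by }x\}.
$$
Thus $Q(x)=1$ at satisfying assignments and $Q(x)\le-1$ elsewhere. Define
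$$
B=2gd\,n^{2d},\qquad w_i=\sum_{l=0}^{2d-1}i^{\,l}B^{2d-1-l},\qquad \mu=g\sum_{i=1}^n w_i .
$$
For fixed $d$, these integers are polynomially bounded in $n$.

Let $1\le k\le n$. Represent variable $i$ by a matched set, called a *switch*, whose $k+2$ scores are
$$
\underbrace{0,\dots,0}_{k},\qquad gw_i,\qquad (g+kh)w_i .
$$
Its two candidates differ only in the confounder of the middle subject, which we denote by $x_i\in\{0,1\}$. For $\Gamma=2$ and $k=1$, this is the triple of Section 1.2 multiplied by $w_i$. Let $X$ be the total treated score in the switches, and let
$$
\pi_x=\Pr\nolimits_x(X=0)=\prod_{i=1}^n\frac{k}{k+\Gamma+\Gamma^{x_i}} .
$$

**Proposition 2.** *One can compute in polynomial time a function $f:\mathbb Z\to\mathbb Z$, polynomially bounded and zero outside $[0,\mu/g)$, such that for every $x$,*
$$
\mathrm E_xX=\mu,\qquad \mathrm E_xf(X)=(g-h)^d\,\pi_x\,Q(x). \tag{2}
$$

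The weights $w_i$ make sums of a few scores uniquely decodable. Such sets of integers are classical (Bose and Chowla, 1962), and we use the elementary construction by power sums.

By (2), the sign of $\mathrm E_xf(X)$ tells whether $x$ satisfies the formula. A p-value, however, is the expectation of a nondecreasing function, and $f$ oscillates. Adding a steep linear function makes $f$ nondecreasing, and by (2) it shifts all $2^n$ expectations equally. We then realize the resulting function as a tail probability of coins. Each coin has a single candidate, so the maximization over $u$ cannot disturb the construction.

### 3.2 Exact Testing

We consider three settings.

- **(a)** $\Gamma=2$, $\alpha=0.05$, and every set is a triple.
- **(b)** $\Gamma>1$ and $\alpha\in(0,1)$ are any fixed rationals, and set sizes are at most a suitable constant $J(\Gamma,\alpha)$.
- **(c)** $\Gamma>1$ is any fixed rational, every set is a triple, and a rational $\alpha$ is part of the input.

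**Proposition 3.** *In each setting, a $d$-SAT formula can be converted in polynomial time into a study (and a level $\alpha$, in setting (c)) consisting of its $n$ switches with $k=1$, together with coins and concordant sets. The p-value under candidate $x$ is*
$$
p(x)=\alpha+\kappa\,\pi_x\,Q(x), \tag{3}
$$
*where $\kappa>0$ does not depend on $x$.*

In such a study, the candidates that overturn the finding are exactly the satisfying assignments. This gives our main result.

**Theorem 1.** *In each of the settings (a), (b) and (c):*

1. *The sensitivity problem is NP-complete.*
2. *Consider studies in which $n$ sets have three distinct scores and the others have at most two. Under SETH, for no $\delta\in(0,1)$ can the sensitivity problem for these studies be decided in time $(2-\delta)^nN^{O(1)}$.*

Adding a second control therefore turns a polynomial-time problem into an NP-complete one. Part 2 matches the upper bound $2^nN^{O(1)}$ of Section 2.3.

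The theorem also shows an asymmetry between the two possible conclusions. A critic can prove that a finding is sensitive by exhibiting one confounder. Unless NP = coNP, the investigator has no general way to give a short, efficiently checkable proof that a finding is insensitive.

### 3.3 Approximation

The difference $p(x)-\alpha$ in (3) is exponentially small, so Theorem 1 concerns exact answers. Larger matched sets let us make this difference inverse-polynomial.

**Theorem 2.** *Fix rationals $\Gamma>1$ and $\alpha\in(0,1)$, and fix $\varepsilon>0$. With unrestricted set sizes, it is NP-hard to distinguish studies with*
$$
\bar p(\Gamma)\ge\alpha+N^{-\varepsilon}\qquad\text{from studies with}\qquad \bar p(\Gamma)\le\alpha-N^{-\varepsilon},
$$
*even when every set has at most three distinct scores. Consequently, unless P = NP, no algorithm approximates $\bar p(\Gamma)$ within a requested additive error $\eta$ in time polynomial in $N$ and $1/\eta$.*

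For one specified confounder, simulation attains error $\eta$ with $O(\eta^{-2})$ draws. Theorem 2 shows that no randomized search attains that accuracy for the worst case with polynomial effort, unless NP $\subseteq$ BPP. The freedom to take $\varepsilon$ small comes from adding concordant sets. The substance of the theorem is the inverse-polynomial gap.

## 4 Application: Rank Tests and Sensitivity Values

The hardness is present in standard tests applied to integer outcomes.

**Corollary 1.** *At $\Gamma=2$ and $\alpha=0.05$, the sensitivity problem is NP-hard for the treated-minus-control difference in means in matched triples. It is also NP-hard for Wilcoxon's rank sum statistic, with midranks computed over the whole sample, in designs consisting of pairs and triples.*

Investigators often report the bias at which a finding ceases to be significant, called the sensitivity value (Zhao, 2019):
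$$
\Gamma^*=\sup\{\Gamma'\ge1:\bar p(\Gamma')\le\alpha\}.
$$
We set $\Gamma^*=1$ if this set is empty.

**Corollary 2.** *Fix a rational $\alpha\in(0,1)$ and $\varepsilon>0$. With unrestricted set sizes, it is NP-hard to distinguish $\Gamma^*\le2-N^{-\varepsilon}$ from $\Gamma^*\ge2+N^{-\varepsilon}$.*

## 5 Discussion

Exact sensitivity analysis is easy when each matched set has at most two distinct scores, and it is NP-hard as soon as three are allowed. The lower bounds pass to every class of designs that contains ours, including variable-ratio matching, full matching and general stratification. They give a formal reason for the long-standing use of approximations and conservative bounds.

These are worst-case results about constructed data. They do not conflict with asymptotic separability, and they do not suggest that it is inaccurate in typical studies. Some structured problems also remain easy. With within-set ranks and bounded set sizes, for example, there are boundedly many score patterns. Only the number of sets of each pattern that receive each candidate matters, so the search is polynomial.

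Theorem 2 uses sets of growing size. We have not determined whether a fully polynomial additive approximation scheme exists for triples at fixed $\Gamma$.

---

# Supplementary Material

## A Technical Proofs

Polynomial bounds below may depend on the fixed quantities $d,\Gamma,\alpha,\varepsilon$. We write $z_+=\max(z,0)$.

### A.1 Proof of Proposition 1

A maximizer $u$ exists by compactness. Let $\lambda$ be the maximum. Fix a set $i$, and let $H(q)$ be the probability under $u$ that the other sets contribute at least $t-q$. Then $H$ is nondecreasing and
$$
\sum_j\Gamma^{u_{ij}}\{H(q_{ij})-\lambda\}=0 .
$$

If $H$ is constant on the scores of set $i$, any candidate for that set preserves the p-value. Otherwise $\lambda$ lies strictly between the smallest and largest $H(q_{ij})$, so $u'_{ij}=\mathbf 1\{H(q_{ij})>\lambda\}$ is a candidate. Replacing $u_{ij}$ by $u'_{ij}$ decreases no term of the displayed sum, so the new p-value is at least $\lambda$. Making this replacement in each set in turn proves the first claim.

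Under a candidate, subject $ij$ has selection weight proportional to the integer $a_{ij}=h\Gamma^{u_{ij}}\in\{h,g\}$. The law of $T$ is given by the coefficients of $\prod_i\sum_ja_{ij}z^{q_{ij}}$, divided by their sum. This polynomial has degree at most $N^2$ and coefficients at most $(gN)^N$. It can therefore be expanded in polynomial time. ∎

### A.2 Proof of Proposition 2

**The mean.** The three score values in switch $i$ have total weights $k$, $\Gamma^{x_i}$ and $\Gamma$. Since $\Gamma(g+kh)=g(\Gamma+k)$, its mean is
$$
\frac{\Gamma^{x_i}gw_i+(\Gamma+k)gw_i}{k+\Gamma^{x_i}+\Gamma}=gw_i .
$$
Hence $\mathrm E_xX=\mu$.

**Unique decoding.** For $S\subseteq\{1,\dots,n\}$ with $|S|\le d$, put $e(S)=g\sum_{i\in S}w_i$. Suppose that
$$
\sum_i c_iw_i=e(S),\qquad c_i\in\{0,\,g,\,g+kh\}. \tag{S1}
$$
We claim that $c_i=g\mathbf 1\{i\in S\}$ for every $i$. Summing a geometric series gives
$$
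B^{2d-1}\le w_i<B^{2d-1}\Big(1+\frac{2n}B\Big)\le B^{2d-1}\Big(1+\frac1{gd}\Big). \tag{S2}
$$
Thus (S1) implies $\sum_ic_i<gd+1$, and so $\sum_ic_i\le gd$. In particular, at most $d$ of the $c_i$ are nonzero.

For $0\le l\le2d-1$, both $\sum_ic_ii^l$ and $g\sum_{i\in S}i^l$ are at most $gd\,n^{2d-1}<B$. They are therefore the base-$B$ digits of the two sides of (S1), and
$$
\sum_i\big(c_i-g\mathbf 1\{i\in S\}\big)\,i^l=0,\qquad l=0,\dots,2d-1 .
$$
At most $2d$ of the coefficients in parentheses are nonzero. Vandermonde matrices with distinct nodes are nonsingular, so all the coefficients vanish. This proves the claim.

It follows that the numbers $e(S)$ are distinct. Moreover, $X=e(S)$ occurs exactly when the switches in $S$ contribute their middle scores and all the others contribute zero. With $r_i=\Gamma^{x_i}/k$, this gives
$$
\Pr\nolimits_x\{X=e(S)\}=\pi_x\prod_{i\in S}r_i . \tag{S3}
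$$

**The function $f$.** For $x_i\in\{0,1\}$,
$$
(g-h)x_i=khr_i-h,\qquad (g-h)(1-x_i)=g-khr_i .
$$
The indicator that a clause is violated is a product of at most $d$ factors $x_i$ or $1-x_i$ in distinct variables. Substituting and expanding gives
$$
(g-h)^dQ(x)=\sum_{|S|\le d}f_S\prod_{i\in S}r_i
$$
with integer coefficients $f_S$. There are at most $(2n+1)^d$ clauses and $k\le n$, so these coefficients are polynomially bounded and computable in polynomial time.

Set $f(e(S))=f_S$, and set $f=0$ elsewhere. Then (S3) gives (2). Finally, (S2) and $n\ge2gd$ give
$$
e(S)<2gd\,B^{2d-1}\le\sum_iw_i=\mu/g,
$$
which is the stated bound on the support. ∎

### A.3 Two Constructions from Coins

We use coins in two ways. In both, $p(x)$ denotes the p-value when the switches take candidate $x$ and every coin takes its only candidate. By Proposition 1, $\bar p(\Gamma)=\max_xp(x)$.

**Lemma S1.** *Let $k=1$. In polynomial time one can add fair coins to the switches and specify an observed assignment so that*
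$$
p(x)=\tfrac12+\kappa_0\,\mathrm E_xf(X)
$$
*for a constant $\kappa_0>0$.*

*Proof.* Put $V=X-\mu$. Then $\mathrm E_xV=0$ and $-\mu\le V\le\mu h/g$. Define the odd function
$$
\varphi(v)=f(\mu+v)-f(\mu-v).
$$
Since $\mu-V\ge\mu(g-h)/g\ge\mu/g$, we have $f(\mu-V)=0$. Therefore
$$
\varphi(V)=f(X). \tag{S4}
$$

Write $\Delta\varphi(j)=\varphi(j+1)-2\varphi(j)+\varphi(j-1)$. For integers $|j|\le\mu$, let $c_j=1+\{-\Delta\varphi(j)\}_+$. Because $\Delta\varphi$ is odd,
$$
c_{-j}-c_j=\Delta\varphi(j). \tag{S5}
$$
Let $K=\sum_jc_j(3\mu+j)$, and let $L$ be the smallest power of two exceeding $K$. Add three groups of fair coins:

1. for each $|j|\le\mu$, $c_j$ coins with top score $3\mu+j$;
2. one coin with top score $L+6\mu-K$, which exceeds $6\mu$;
3. one coin for each of the top scores $1,2,4,\dots,L/2$.

All counts and scores are polynomially bounded. Let $m$ be the number of coins in the first two groups, and let $W$ be their total contribution. Their top scores sum to $L+6\mu$, so $W'=L+6\mu-W$ has the same law as $W$. The contribution $U$ of the third group is uniform on $\{0,\dots,L-1\}$. The variables $V,W,U$ are independent.

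Take $t=L+4\mu$. This value is attained by the assignment in which $X=0$, the first group contributes zero, the second contributes its top score, and $U=K-2\mu\in\{0,\dots,L-1\}$. We let this be the observed assignment.

Put $Y=V+W-3\mu$. Then $T\ge t$ exactly when $U\ge L-Y$, so
$$
L\Pr(T\ge t\mid V,W)=\min(Y_+,L)=Y+(-Y)_+-(Y-L)_+ .
$$
Here $\mathrm E_xY=L/2$, $-Y=3\mu-V-W$ and $Y-L=3\mu+V-W'$. With $\psi(v)=\mathrm E(3\mu+v-W)_+$, it follows that
$$
L\,p(x)=L/2+\mathrm E_x\{\psi(-V)-\psi(V)\}. \tag{S6}
$$

For $|v|\le\mu$, only outcomes with $W<4\mu$ contribute to $\psi(v)$. In such an outcome the second group contributes zero. At most one coin of the first group contributes its top score, because each of those scores is at least $2\mu$. Hence
$$
2^m\psi(v)=3\mu+v+\sum_jc_j(v-j)_+,\qquad |v|\le\mu .
$$

The second difference of $2^m\{\psi(-v)-\psi(v)\}$ at an integer $|v|<\mu$ is therefore $c_{-v}-c_v$. By (S5), this equals $\Delta\varphi(v)$. Two odd functions with equal second differences differ by a multiple of $v$, so for some constant $\lambda$,
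$$
2^m\{\psi(-v)-\psi(v)\}=\varphi(v)+\lambda v\qquad\text{for all integers }|v|\le\mu .
$$
Substituting into (S6), and using $\mathrm E_xV=0$ and (S4), proves the lemma with $\kappa_0=2^{-m}/L$. ∎

**Lemma S2.** *Let $1\le k\le n$. Let $R$ be the largest possible value of $X$, and put $A=1+2\max|f|$ and $m=A(R+1)$. For an integer $a\ge1$, put $\omega=1/(a\Gamma)$. One can add $m$ coins of size $a+1$, with polynomially bounded scores, and specify an observed assignment so that*
$$
p(x)=\alpha_0+\omega(1+\omega)^{-m}\,\mathrm E_xf(X),
$$
*where*
$$
\alpha_0=(1+\omega)^{-m}\{1+\omega A(\mu+1)\}\in(0,1).
$$

*Proof.* For $y=0,\dots,R$, let $c_y=A+f(y)-f(y-1)\ge1$. Since $f(-1)=0$,
$$
\sum_{y=0}^{s}c_y=A(s+1)+f(s),\qquad 0\le s\le R. \tag{S7}
$$
We have $R>\mu$, so $f(R)=0$ and the $c_y$ sum to $m$.

For each $y$, add $c_y$ coins having $a$ subjects with score $R+1+y$ and one subject with score zero. Say that a coin *fails* if it contributes zero. By (1), the coins fail independently, each with odds $\omega$.

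In the observed assignment, let $X=0$ and let exactly one coin fail, namely one with $y=0$. Then $T\ge t$ exactly when the top scores of the failed coins sum to at most $R+1+X$. This holds if no coin fails. It holds after a single failure exactly when that coin has $y\le X$. It cannot hold after two or more failures, which cost at least $2R+2$. By (S7),
$$
\Pr(T\ge t\mid X)=(1+\omega)^{-m}\big[1+\omega\{A(X+1)+f(X)\}\big].
$$
Taking expectations gives the formula. Finally, $\alpha_0<1$ because $A(\mu+1)<m$ and $1+m\omega\le(1+\omega)^m$. ∎

The next lemma moves the p-value to a prescribed level.

**Lemma S3.** *Let $\beta=b/D$ for integers $0<b<D$. By adding one coin of size at most $gD$, one can replace every candidate p-value $p$ by $\beta p$. Alternatively, one can replace it by $\beta+(1-\beta)p$. Any coin whose probability (1) equals $\beta$ can be used.*

*Proof.* The counts $a=hb$ and $a'=g(D-b)$ give probability $\beta$ in (1). Give the coin a top score $G$ that is one more than the largest possible value of the existing statistic.

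If the observed assignment selects a top subject in this coin, the threshold becomes $t+G$. Reaching it requires both the top score and the original event, which has probability $\beta p$.

If the observed assignment selects a zero, the threshold remains $t$. Either the top score or the original event then suffices, which has probability $\beta+(1-\beta)p$. ∎

### A.4 Proof of Proposition 3

For setting (a), apply Lemma S1. At $\Gamma=2$, all switches and fair coins are triples. Then apply the first form of Lemma S3 four times: once with a triple of the form $(0,G,G)$, for which $\beta=4/5$, and three times with triples of the form $(0,0,G)$, for which $\beta=1/2$. Every p-value is multiplied by $1/10$, so
$$
p(x)=0.05+(\kappa_0/10)\,\mathrm E_xf(X).
$$

For setting (b), again apply Lemma S1. If $\alpha<1/2$, use the first form of Lemma S3 with $\beta=2\alpha$. If $\alpha>1/2$, use the second form with $\beta=2\alpha-1$. If $\alpha=1/2$, add nothing. In each case $p(x)-\alpha$ is a fixed positive multiple of $\mathrm E_xf(X)$, and the set sizes depend only on $\Gamma$ and $\alpha$.

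For setting (c), apply Lemma S2 with $k=1$ and $a=2$, and take $\alpha=\alpha_0$. All sets are triples, and $\alpha_0$ is a rational with polynomially many bits.

In all three settings, (3) now follows from (2). ∎

### A.5 Proof of Theorem 1

Proposition 1 gives membership in NP. By Propositions 1 and 3, the constructed study has $\bar p(\Gamma)>\alpha$ exactly when $Q(x)>0$ for some $x$. This holds exactly when the formula is satisfiable. Taking $d=3$ proves part 1.

For part 2, suppose that an algorithm runs in time $(2-\delta)^nN^{O(1)}$. For any fixed $d$, a formula with $n\ge2gd$ variables gives a study in which exactly $n$ sets have three distinct scores and $N$ is polynomial in $n$. Thus $d$-SAT can be decided in time $O((2-\delta/2)^n)$ for every $d$. This contradicts SETH. ∎

### A.6 Proof of Theorem 2

Take $d=3$ and $k=n$. Then
$$
\pi_x\ge(1+2\Gamma/n)^{-n}\ge e^{-2\Gamma}\ge3^{-2g}.
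$$
Choose a positive integer $C$ with $1-1/C>\alpha$. The number $m$ in Lemma S2 does not depend on $a$, so we may apply that lemma with $a=Cm$. This gives
$$
(1+\omega)^{-m}\ge1-m\omega\ge1-1/C>\alpha,
$$
and therefore $\alpha<\alpha_0<1$.

Put $\theta=3^{-2g}\alpha\omega$, whose reciprocal is polynomially bounded. By (2) and Lemma S2, the worst-case p-value is at least $\alpha_0+\theta$ if the formula is satisfiable. It is at most $\alpha_0-\theta$ otherwise.

Now let
$$
D=\Big\lceil\frac4{\alpha\theta}\Big\rceil,\qquad \beta=\frac{\lfloor D\alpha/\alpha_0\rfloor}{D}.
$$
Then $\alpha/2\le\beta<1$ and $\alpha-\alpha\theta/4\le\beta\alpha_0\le\alpha$. Apply the first form of Lemma S3, and put $\eta_0=\alpha\theta/4$. The resulting study has polynomial size and satisfies
$$
\begin{cases}
\bar p(\Gamma)\ge\alpha+\eta_0&\text{if the formula is satisfiable},\\
\bar p(\Gamma)\le\alpha-\eta_0&\text{otherwise}.
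\end{cases} \tag{S8}
$$

Adding polynomially many concordant sets makes $N^{-\varepsilon}\le\eta_0$, which proves the first assertion. An approximation scheme run with error $\eta_0/2$ would decide 3-SAT in polynomial time, which proves the second. ∎

### A.7 Proofs of the Corollaries

*Corollary 1.* Use the scores from setting (a) as outcomes. In triples, the difference in means is an increasing affine function of $T$, so it has the same p-values.

For the rank sum, start from the same study, which has $N$ subjects and outcomes in $\{0,\dots,N\}$. Add concordant pairs and triples until each of these values occurs exactly $N+2$ times. This is possible because each value needs at least two more subjects, and every integer at least two is a sum of twos and threes. The midrank of outcome $v$ is then $(N+2)v+(N+3)/2$. The rank sum is again an increasing affine function of $T$. ∎

*Corollary 2.* Use the study in (S8) with $\Gamma=2$, and let $I_0$ be the number of its sets that are not concordant.

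Let $1\le\Gamma_1\le\Gamma_2$ and fix $u$. Each subject's selection probability at $\Gamma_1$ is at least $\Gamma_1/\Gamma_2$ times its value at $\Gamma_2$. The total variation distance within one set is therefore at most $1-\Gamma_1/\Gamma_2\le\Gamma_2-\Gamma_1$. The sets are independent and the models are nested, so
$$
0\le\bar p(\Gamma_2)-\bar p(\Gamma_1)\le I_0(\Gamma_2-\Gamma_1).
$$

Add polynomially many concordant sets so that $N^{-\varepsilon}\le\eta_0/(2I_0)$. If the formula is satisfiable, then $\bar p(2-N^{-\varepsilon})>\alpha$, and hence $\Gamma^*\le2-N^{-\varepsilon}$. Otherwise $\bar p(2+N^{-\varepsilon})<\alpha$, and hence $\Gamma^*\ge2+N^{-\varepsilon}$. ∎
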